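\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Rare lowest excitations and the relation $\theta=d(\lambda-1)$
in Gaussian spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first excited state of the Gaussian Ising spin glass of volume $V$
in any dimension $d\ge2$. We prove that the law of the gap forgets which cluster
is overturned, however rare that cluster is. For every cluster whose surface is
small compared with $V/\ln V$, the conditioned gap is asymptotically exponential
with one common rate of order $V$. For every cluster volume up to $V/2$, its mean
is of order $1/V$. The relation $\theta=d(\lambda-1)$ between the thermal and
entropic exponents, proposed by Picco, Ritort and Sales from two-dimensional
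data, follows in all dimensions. We also show that the mean volume of the lowest
excitation is at least a constant divided by McMillan's defect energy, and that a
power law for this volume must have $1-1/d<\lambda\le 3/2-1/(2d)$.
\end{abstract}

\maketitle

The low-temperature behavior of short-range spin glasses is believed to be
controlled by large clusters of spins that can be overturned at little cost. In
droplet theory this cost grows with the length $L$ as $L^\theta$ \cite{FH}.
Following McMillan \cite{McM}, one usually estimates $\theta$ by the exponent
$\theta_{DW}$ of the energy difference between periodic and antiperiodic ground
states. Picco, Ritort and Sales \cite{PRS1,PRS2} proposed to read it instead from
the first excited state of the unperturbed sample. On square lattices with
$L\le16$ they found that the volume $v$ of this excitation has probability
$g_v\sim v^{-1-\lambda}$, and that the density $\hat P_v(E)$ of the gap, given
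$v$, does not depend on $v$. Assuming this independence, and a gap of order
$L^{\theta'}$ with $\theta'=-d$, they arrived at $\theta=d(\lambda-1)$. Their
data gave $\theta<\theta_{DW}$, a kind of discrepancy later attributed to
corrections to scaling \cite{HM}. More recent work has concentrated on the
critical droplet of a single coupling. Its size has a power-law tail numerically
\cite{Shen}, Chatterjee proved that its mean volume is at least of order $L$
\cite{Chat}, and Newman and Stein studied it in infinite volume \cite{NS}. For the
gap itself, a lower bound of order $1/V$ is a case of the isolation estimates of
combinatorial optimization \cite{BV}.

Here we prove the relation between the exponents in every dimension $d\ge2$,
together with a form of the independence assumption that holds cluster by
cluster. No limit law for a typical sample would be enough for this. The
excitations which define $\lambda$ occur in a vanishing fraction of the samples,
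so all errors must be small relative to their probability. We use the fact that
the couplings are log-concave once the spins are given. At positive temperature
this has been exploited by Boursier and Mourrat \cite{BM} and in Ref.~\cite{EAd}.
We also use a two-level estimate in the spirit of Minami's \cite{Min}, and a local
modification of the couplings like the one by which Arguin and Hanson produce
one-spin critical droplets \cite{AH}.

The model is defined on a hypercubic lattice of $V=L^d$ sites and $m\le dV$ links,
each direction being free or periodic, by
\begin{equation}
{\cal H}=-\frac12\sum_{\langle ij\rangle}J_{ij}\s_i\s_j ,
\end{equation}
with independent standard Gaussian $J_{ij}$. The factor $1/2$ only fixes the unit
of energy. Throughout, $L$ is large, $c$ and $C$ are positive constants depending
only on $d$, and $X\asymp Y$ means $cY\le X\le CY$. An overline is a disorder
average.

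The cut $\pa S$ of a set of sites $S$ consists of the links leaving it. We call
$S$ a {\em droplet} if both $S$ and its complement are nonempty and connected. We
identify the two sets, and the volume $v(S)$ is the size of the smaller one. The
surfaces $\pa S$ of droplets are exactly the minimal nonempty cuts, and every cut
is a disjoint union of them. Let $\pm\s^0$ be the ground state and put
$w_{ij}=J_{ij}\s^0_i\s^0_j$. Overturning $S$ costs
$w(\pa S)=\sum_{e\in\pa S}w_e$, so the lowest excitation is almost surely a unique
droplet $S_*$. We write $v_*$ for its volume, $q_*=1-2v_*/V$ for its overlap with
the ground state, and $E_*$ for the gap.

The $2^{V-1}$ possible ground state pairs divide the space of couplings into
cones, which are mapped onto each other by gauge transformations. Hence the law
$\mu$ of $w$ is the standard Gaussian density $\gamma$ conditioned on the convex
cone where $w(\pa U)\ge0$ for all droplets $U$. The probability that $S_*=S$ and
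$E_*\in dE$ is $F_S(E)\,dE$, where, with $\Theta$ the step function,
\begin{equation}
F_S(E)=2^{V-1}\int dw\,\gamma(w)\,\delta\bigl(w(\pa S)-E\bigr)
\prod_{U\ne S}\Theta\bigl(w(\pa U)-E\bigr).
\label{F}
\end{equation}
We define
\begin{equation}
\rho_S=F_S(0),\qquad \rho_v=\sum_{v(S)=v}\rho_S=g_v\hat P_v(0),\qquad
\rho=\sum_S\rho_S,\qquad r_S(E)=-\frac{F_S'(E)}{F_S(E)} .
\end{equation}

The weights $\rho_v$ determine the first order in the temperature $T$
\cite{RS,PRS1}. If $q$ is the overlap of two replicas and $\psi$ is even with
$\psi(1)=0$, then at fixed $L$
\begin{equation}
\lim_{T\to0}\frac1T\,\overline{\langle\psi(q)\rangle}
=\sum_v\rho_v\,\psi(1-2v/V).
\label{lin}
\end{equation}
Indeed, two droplets have energies below $T^{2/3}$ only with probability
$O(T^{4/3})$. Otherwise, up to exponentially small terms, the replicas differ by
$S_*$ with probability $\frac12{\rm sech}^2(E_*/2T)$ and in no other way. The
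integral of this function over $E_*\ge0$ is $T$.

Thus $\theta$ is a property of $\rho_v$, while $\lambda$ is a property of $g_v$.
The first two theorems connect them.

\medskip\noindent{\bf Theorem 1.} {\em We have $\rho\asymp V$. Let $a=1/(12d+6)$
and $x_S=|\pa S|\ln V/V$. For every droplet $S$ and every $E\ge0$ with
$x_S+E\le1$,
\begin{equation}
\Bigl|\frac{r_S(E)}{\rho}-1\Bigr|\le C(x_S+E)^a .
\label{T1a}
\end{equation}
For every droplet with $x_S\le c$,
\begin{equation}
\int_0^\infty\Bigl|\frac{F_S(E)}{\rho_S}-e^{-\rho E}\Bigr|\,\rho\,dE\le Cx_S^a .
\label{T1b}
\end{equation}}

In particular $\Prob(S_*=S)=(1+O(x_S^a))\rho_S/\rho$, and given $S_*=S$ the gap is
exponential with rate $\rho$, up to $O(x_S^a)$ in total variation. This covers all
droplets of volume $o(V/\ln V)$. It also covers all system-size droplets whose
surface has a fractal dimension less than $d$. The next result needs no condition
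on the surface.

\medskip\noindent{\bf Theorem 2.} {\em Uniformly in $1\le v\le V/2$,
\begin{equation}
g_v\asymp\frac{\rho_v}{V},\qquad \int_0^\infty E\,\hat P_v(E)\,dE\asymp\frac1V .
\label{T2}
\end{equation}
Moreover, let ${\cal F}={\cal F}_L$ be any family of droplets such that
$\Prob(S_*\in{\cal F})\,V/\ln V\to\infty$. Then
$\Prob(S_*\in{\cal F})=(1+o(1))\sum_{S\in\cal F}\rho_S/\rho$, and given
$S_*\in{\cal F}$ the law of $\rho E_*$ tends to the unit exponential in total
variation.}

\medskip
The proofs rely on three standard facts.

(A) Marginals of log-concave functions are log-concave \cite{Pre}. So, under a
log-concave law, a linear function has a log-concave density, and a concave
function $X$ has a log-concave tail $\Prob(X>t)$.

(B) If $\mu$ is a standard Gaussian conditioned on a convex set and $N$ has
Lipschitz constant $\ell$, then $\mu[e^{t(N-\mu[N])}]\le e^{t^2\ell^2/2}$ for all
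real $t$ \cite{Caf,Led}. Here $\mu[\cdot]$ is the average. By the variational
formula for the relative entropy $H$, any law $\nu'$ then satisfies
$|\nu'[N]-\mu[N]|\le\ell\sqrt{2H(\nu'|\mu)}$.

(C) A set of $v\le V/2$ sites has a cut of at least $cv^{1-1/d}$ links \cite{BL}.

The event $S_*=S$ is convex in $w$, and $E_*$ is concave. By (A), $r_S$ is
therefore nondecreasing and
\begin{equation}
F_S(E)\le\rho_S\,e^{-r_S(0)E},\qquad \Prob(E_*>E)\le e^{-\rho E}.
\label{lc}
\end{equation}

We begin with two exact identities. Fix $S$ and $0\le E\le1$. Let $\nu$ be the
probability law proportional to the integrand of (\ref{F}), and let $P$ be the
polyhedron which supports it. Links outside $\pa S$ are called {\em free}. Raising
$w_e$ on a free link never leads out of $P$, and by minimality the surface of
every droplet $U\ne S$ has a free link.

On the hyperplane $w(\pa S)=E$ no two of the constraints are parallel. To see
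this, suppose that the indicators satisfy $1_{\pa U}=t1_{\pa U'}+s1_{\pa S}$. The
free links force $t=1$, and $s\neq0$ would put $\pa S$ inside $\pa U$ or $\pa U'$.
Hence $U=U'$. If the threshold $E$ in the factor $U$ of (\ref{F}) is replaced by a
variable $b_U$, the integral is consequently continuously differentiable in these
variables. Let $h_U\ge0$ be minus its logarithmic derivative in $b_U$, taken with
all thresholds equal to $E$. Translating $w$ along a free link $e$, or along
$1_{\pa S}/|\pa S|$, gives respectively
\begin{equation}
\sum_{U:\,e\in\pa U}h_U=\nu[w_e],\qquad
r_S(E)=\frac{E}{|\pa S|}
+\sum_{U\ne S}h_U\Bigl(1-\frac{|\pa U\cap\pa S|}{|\pa S|}\Bigr).
\label{id}
\end{equation}

The point $w^0$ equal to $E/|\pa S|$ on $\pa S$ and to $E$ elsewhere belongs to
$P$, and $|w^0|^2\le m$. Dilating $P$ about $w^0$ enlarges it. Differentiating its
Gaussian weight under this dilation gives $\nu[w\cdot(w-w^0)]\le m$, and hence
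$\nu[|w|^2]\le4m$. By (\ref{id}), every set ${\cal L}$ of free links then obeys
\begin{equation}
\sum_Uh_U\,|\pa U\cap{\cal L}|\le2\sqrt{m|{\cal L}|}.
\label{sum}
\end{equation}
The first identity in (\ref{id}), the moment bound and (\ref{sum}) also hold for
$\nu=\mu$, with $E=0$, all links free and $h_U=\rho_U$. We refer to this as the
case $S=\emptyset$. Taking for ${\cal L}$ all the free links, we find
\begin{equation}
\sum_U\rho_U|\pa U|\le2m,\qquad F_S(E)\ge\rho_S\,e^{-(2m+1)E}\quad(E\le1).
\label{crude}
\end{equation}
In particular $\rho\le CV$.

We also need to know that no $\rho_S$ is too small:
\begin{equation}
\rho_S\ge V^{-C|\pa S|}.
\label{low}
\end{equation}
Deleting $\pa S$ leaves a graph with two components. The cone $K_0$ of free
couplings for which all its cuts are nonnegative has Gaussian measure $2^{2-V}$,
and on $K_0$ the mean of $\sum_ew_e$ is at most $m$. Shift $K_0$ by $1/V$ in every
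coordinate. By Jensen's inequality the shifted cone has measure at least
$c2^{-V}$, and on it the free links of every $U\ne S$ contribute at least $1/V$ to
$w(\pa U)$. Now take all but one of the couplings on $\pa S$ of modulus at most
$1/(2mV)$, the last being fixed by $w(\pa S)=0$. Their moduli add up to at most
$1/V$, so all constraints hold. This region contributes at least $V^{-C|\pa S|}$
to (\ref{F}).

One-spin excitations give the lower bound on the rates. Fix $\lfloor L/4\rfloor^d$
cubes of $3^d$ sites, no two of them adjacent. A cube is {\em untouched} if all
its internal links are free. We claim that for each $b>0$ there is $c_b>0$ such
that
\begin{equation}
r_S(0)\ge c_bV\quad\mbox{whenever $S$ leaves at least $bV$ cubes untouched.}
\label{cubes}
\end{equation}
Take $E=0$ and $B^2=16d/b$. Since $\nu[|w|^2]\le4m$, at least $bV/2$ untouched
cubes have $\nu$-probability at least $1/2$ that $|w_e|\le B$ on all their
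internal links. Consider such a cube, with center $z$, and such a point $w\in P$.
Add $2d(B+1)$ to each internal link not ending at $z$. These links form a
connected shell around $z$. Then replace the $2d$ couplings at $z$ by any values
in $[-1,1]$ with zero sum.

A surface containing a link of the shell has not lost energy. A surface containing
no such link either is $\pa\{z\}$, or avoids the links at $z$ and keeps its
energy. So the new point lies on the face $w(\pa\{z\})=0$ of $P$. The shift of the
shell changes the Gaussian density by a bounded factor, and the new couplings at
$z$ have a fixed positive weight. Thus $h_{\{z\}}$ is at least a positive constant
depending on $b$ and $d$, and (\ref{id}) gives (\ref{cubes}). The same argument
for $S=\emptyset$ gives $\rho\ge cV$.

We can now prove (\ref{T1a}). The plan is to approximate $r_S(E)$ by the
$\nu$-average of a Lipschitz function $N$ that does not involve $S$, and then to
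compare $\nu$ with $\mu$. Put
\begin{equation}
y=x_S+E\le1,\qquad \eta=y^{1/6},\qquad n=\lfloor y^{-a}\rfloor .
\end{equation}
Since $y\ge1/V$, we have $n<L$. Call a droplet $U$ {\em small} if $|\pa U|\le n$.
By (C) and connectedness its surface has diameter at most $R=Cn^2$, where we take
$R\ge2$. At most $M=Cn^{2d}$ links lie within distance $R$ of a given link. Order
the links, and let ${\cal C}_e$ be the class of small droplets whose surface has
$e$ as its first link. Define
\begin{equation}
X_e(w)=\min_{U\in{\cal C}_e}w(\pa U),\qquad
\phi(u)=\frac2\eta\Bigl(1-\frac{|u|}\eta\Bigr)_+,\qquad
N(w)=\sum_e\phi(X_e(w)),
\end{equation}
omitting empty classes. Note that $\int_0^\infty\phi=1$ and $|\phi'|\le2/\eta^2$.
A link is {\em remote} if its distance from $\pa S$ exceeds $R$. At most
$M|\pa S|$ links are not remote.

The first step is to discard the droplets that are large or close to $S$. Let
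$U\ne S$, and suppose that $\kappa=\pa U\setminus\pa S$ has at most $n$ links, all
of them remote. No plaquette meets both $\kappa$ and $\pa S$, so $\kappa$ meets
every plaquette in an even number of links. In each periodic direction, one of the
$L^{d-1}>n$ straight loops misses $\kappa$. These loops and the plaquettes
generate all cycles modulo 2, so $\kappa$ is a cut. Minimality gives
$\pa U=\kappa$, and $U\in{\cal C}_e$ for a remote $e$.

Every other $U\neq S$ has more than $n$ free links, or has a free link that is not
remote. Both kinds are controlled by (\ref{sum}). Droplets in a remote class have
surfaces disjoint from $\pa S$. Writing $h(e)=\sum_{U\in{\cal C}_e}h_U$, we obtain
from (\ref{id})
\begin{equation}
0\le r_S(E)-\sum_{e\ {\rm remote}}h(e)\le E+\frac{2m}n+2\sqrt{mM|\pa S|}.
\label{s1}
\end{equation}

The second step is to replace $h(e)$, which is a density at one point, by an
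average over a window of width $\eta$. We claim that
\begin{equation}
\sum_{e\ {\rm remote}}\bigl|\nu[\phi(X_e-E)]-h(e)\bigr|\le CM\eta V .
\label{s2}
\end{equation}
Condition on all couplings except $w_e$. Then $w_e$ is a standard Gaussian
restricted to $[t,\infty)$, with $t=\max(t_1,t_2)$. Here $X_e-E=w_e-t_1$, and $t_2$
is the threshold imposed by the droplets outside ${\cal C}_e$ whose surface
contains $e$. The event $t_1=t_2$ is null, because no two constraints are
parallel. If $p(u)$ is the conditional density at $t+u$, then
$h(e)=\nu[p(0)1_{t_1>t_2}]$. The elementary bound
\begin{equation}
e^{-t^2/2}\Big/\int_t^\infty e^{-s^2/2}ds\le1+|t|
\label{mills}
\end{equation}
shows that $|p'(u)|\le C(1+t_+^2)\le C(1+w_e^2)$ for $0\le u\le1$. On the event
$t_1>t_2$, the conditional mean of $\phi(X_e-E)$ thus differs from $p(0)$ by at
most $C\eta(1+t_+^2)$. After averaging, these errors add up to at most $C\eta V$.

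On the event $t_1<t_2$, the value $\phi(X_e-E)$ vanishes unless two droplets
$U\in{\cal C}_e$ and $U'\notin{\cal C}_e$, both with $e$ on their surface, have
energies at most $E+\eta$. By minimality there is then a link
$e'\in\pa U\setminus\pa U'$. It is within distance $R$ of $e$, and so it is free.

For a fixed $e'$, condition on all couplings except $w_e$ and $w_{e'}$. This pair
is a standard Gaussian restricted to a closed convex set $\Omega$, which is stable
under raising either coordinate. Among surfaces containing $e$ but not $e'$ the
least energy is $w_e$ plus a constant. Among those containing both it is
$w_e+w_{e'}$ plus a constant. Both minima must lie in $[E,E+\eta]$, which confines
the pair to a parallelogram of area $\eta^2$.

The conditional density is largest at the point $\zeta$ of $\Omega$ nearest to the
origin. As $\Omega$ contains the quadrant $\zeta+[0,\infty)^2$, (\ref{mills})
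bounds this density by $(1+|\zeta|)^2\le2(1+w_e^2+w_{e'}^2)$. The event in
question therefore has probability at most $2\eta^2\nu[1+w_e^2+w_{e'}^2]$.
Multiplying by $\max\phi=2/\eta$ and summing over $e$ and $e'$ gives at most
$CM\eta V$. This proves (\ref{s2}).

Replacing $\phi(X_e-E)$ by $\phi(X_e)$ changes the sum by at most $2mE/\eta^2$.
Restoring the links that are not remote changes it by at most $2M|\pa S|/\eta$.
Since $E\le y$ and $|\pa S|\le yV$, we conclude that
\begin{equation}
\bigl|r_S(E)-\nu[N]\bigr|+\bigl|\rho-\mu[N]\bigr|
\le CV\Bigl(\frac1n+M\eta+\frac{M\sqrt y}{\eta^2}\Bigr).
\label{s3}
\end{equation}
The second term on the left is the case $S=\emptyset$ of the same two steps, with
the same $n$ and $\eta$.

The third step is to compare $\nu[N]$ with $\mu[N]$. The law $\nu$ lives on a
hyperplane, so we first thicken it. Choose $e\in\pa S$ with
$\nu[w_e]\le E/|\pa S|\le1$. Let $\nu'$ be the law obtained from $\nu$ by adding
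to $w_e$ an independent variable $u$, uniform on $[0,1]$. It is carried by the
support of $\mu$, and by (\ref{F}) its density with respect to $\mu$ at the new
point is $e^{uw_e+u^2/2}/F_S(E)$. By (\ref{crude}) and (\ref{low}),
\begin{equation}
H(\nu'|\mu)\le1-\ln F_S(E)\le CVy .
\end{equation}
Each coupling enters at most $M$ terms of $N$, so each partial derivative of $N$
is bounded by $2M/\eta^2$. Fact (B), with $\ell=2M\sqrt m/\eta^2$, gives
\begin{equation}
\bigl|\nu[N]-\mu[N]\bigr|\le\frac{2M}{\eta^2}+\ell\sqrt{2H(\nu'|\mu)}
\le CV\frac{M\sqrt y}{\eta^2}.
\label{s4}
\end{equation}
With our choice of $n$ and $\eta$, each of $1/n$, $M\eta$ and $M\sqrt y/\eta^2$ is
at most $Cy^a$, because $1/6-2da=a$. Equations (\ref{s3}) and (\ref{s4}) now give
(\ref{T1a}).

To get (\ref{T1b}), note that (\ref{lc}) and (\ref{T1a}) imply
$F_S(E)/\rho_S\le\exp[-\rho E(1-Cx_S^a)]$ for all $E\geq0$. For $E\le1/2$,
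integrating (\ref{T1a}) gives
$F_S(E)/\rho_S\ge e^{-\rho E}[1-C\rho E(x_S+E)^a]$. The integral in (\ref{T1b}) is
therefore at most $C(x_S^a+\rho^{-a})+e^{-\rho/2}\le Cx_S^a$. This completes the
proof of Theorem 1.

For Theorem 2 we must deal with droplets whose surface fills space. Call one of
the cubes {\em rigid} if $J_e\ge2d\,3^d+2$ on its internal links and $|J_e|\le1$ on
the links leaving it. These events are independent, and their probabilities are
bounded below. For a suitable $b=b(d)>0$ there are thus at least $bV$ rigid cubes,
except with probability $e^{-cV}$. If the spins of a rigid cube are not all equal,
aligning them lowers the energy by at least $2$. So when $E_*\le1$ the droplet
$S_*$ leaves every rigid cube untouched.

Together with the second bound in (\ref{lc}), this shows that the droplets not
covered by (\ref{cubes}) contribute at most $e^{-cV}$ in total to the probability
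and to the mean gap. The others satisfy $F_S(E)\le\rho_Se^{-cVE}$, and all
droplets satisfy (\ref{crude}). For any family ${\cal F}$, with
$\rho_{\cal F}=\sum_{S\in\cal F}\rho_S$, we get
\begin{equation}
\frac{c\rho_{\cal F}}{V^{k+1}}\le\sum_{S\in\cal F}\int_0^\infty E^kF_S(E)\,dE
\le\frac{C\rho_{\cal F}}{V^{k+1}}+e^{-cV},\qquad k=0,1 .
\label{fam}
\end{equation}
The first $v$ sites in lexicographic order form a droplet with at most $CL^{d-1}$
surface links. By (\ref{low}), $\rho_v\ge\exp(-CL^{d-1}\ln V)$. For the family of
volume $v$ the last term of (\ref{fam}) is then negligible, which proves
(\ref{T2}).

Next fix a small $\xi>0$. By (\ref{crude}), the droplets with $x_S>\xi$ have total
weight $\sum\rho_S\le2d\ln V/\xi$. By (\ref{fam}) their total probability is at
most $C\ln V/(\xi V)$. Under the hypothesis on ${\cal F}$ in Theorem 2, and by
(\ref{fam}) again, they are negligible both in $\Prob(S_*\in{\cal F})$ and in
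$\rho_{\cal F}$. Apply (\ref{T1b}) to the other members of ${\cal F}$, let
$L\to\infty$, and then let $\xi\to0$. This completes the proof of Theorem 2.

We now turn to the exponents. The second estimate in (\ref{T2}) says that
$\theta'=-d$ for excitations of every size. The first, inserted in (\ref{lin}),
gives
\begin{equation}
V\,\overline{\psi(q_*)}\asymp\lim_{T\to0}\frac1T\,\overline{\langle\psi(q)\rangle}
\label{main}
\end{equation}
for every nonnegative even $\psi$ with $\psi(1)=0$, with constants independent of
$\psi$ and $L$. Take for $\psi$ the indicator of $|q|\le1/2$, or of any other
window of large-scale excitations. By the definition of the entropic exponent, the
left side is $V^{1-\lambda+o(1)}$. By the definition of the thermal exponent, the
right side is $L^{-\theta+o(1)}$. Hence either exponent exists if and only if the
other does, and then
\begin{equation}
\theta=d(\lambda-1).
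\label{rel}
\end{equation}
This holds whatever the sign of $\theta$. It also holds if the large excitations
fill space, as a recent simulation suggests for $d=3$ \cite{Chi}.

In Ref.~\cite{PRS1} the exponent was measured through
$A(L)=V\overline{E_*}/\overline{v_*}$. We can compare this quantity directly with
typical energies. For two sites $i\ne j$, let $W_{ij}$ be the least energy with
$\s_i\s_j=-1$ minus the least energy with $\s_i\s_j=1$. Then
$\eps_{ij}=\overline{|W_{ij}|}$ is the mean cost of the cheapest droplet that
separates $i$ from $j$. When the first direction is periodic, let $D$ be the change
of the ground state energy on making it antiperiodic, and put
$\eps_{DW}=\overline{|D|}$.

\medskip\noindent{\bf Theorem 3.} {\em We have
\begin{equation}
\frac1{A(L)}\asymp\overline{v_*}\asymp\frac1{V^2}\sum_{i\ne j}\frac1{\eps_{ij}} .
\label{T3}
\end{equation}
If the first direction is periodic and $L$ is even, then
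$\overline{v_*}\ge c/\eps_{DW}$, that is, $A(L)\le C\eps_{DW}$.}

\medskip
So the exponent extracted from $A(L)$ never exceeds $\theta_{DW}$, and the mean
volume diverges whenever the defect energy tends to zero.

To prove the theorem, let $\rho_{ij}$ be the sum of $\rho_S$ over the droplets
separating $i$ from $j$. Fix the gauge by the best configuration with
$\s_i\s_j=1$. The gauged couplings are Gaussian conditioned on the convex cone
where all cuts not separating $i$ from $j$ are nonnegative. In these variables
$W_{ij}$ is the minimum over the separating cuts, which is concave. By (A),
$Q(s)=\Prob(W_{ij}>s)$ is log-concave on the whole line.

A gauge transformation at $i$ shows that $W_{ij}$ is symmetric. Also
$\Prob(|W_{ij}|\le s)=\rho_{ij}s+o(s)$ as $s\downarrow0$. Hence $Q(0)=1/2$ and
$Q'(0)=-\rho_{ij}/2$, and log-concavity gives $Q(s)\le\frac12e^{-\rho_{ij}s}$ for
all real $s$. For $s>0$ this means
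\begin{equation}
1-e^{-\rho_{ij}s}\le\Prob(|W_{ij}|\le s)\le e^{\rho_{ij}s}-1 .
\label{W}
\end{equation}
The left inequality gives $\rho_{ij}\eps_{ij}\le1$. The right one at
$s=2\eps_{ij}$, with Markov's inequality, gives $\rho_{ij}\eps_{ij}\ge1/5$.
Finally, by Theorem 2, $\overline{E_*}\asymp1/V$ and
$\sum_{i\ne j}\rho_{ij}=2\sum_v\rho_vv(V-v)\asymp V^2\overline{v_*}$. This proves
(\ref{T3}).

For the comparison with domain walls, write $\eps=\eps_{DW}$, and let $\Sigma$ be
the layer of links reversed in the antiperiodic sample. Then $D=\min_Zw(Z)$, where
$Z$ runs over the {\em walls}, the symmetric differences of $\Sigma$ with a cut.
The set of walls is invariant under translations in the first direction. Let $j$
be the translate of $i$ by $L/2$ in that direction. These two sites divide a
straight loop into two halves, and each wall crosses exactly one of the halves an
odd number of times. This splits the walls into two classes, with minima $D_1$ and
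$D_2$, and $D=\min(D_1,D_2)$.

Translation by $L/2$ exchanges the classes, so $D_1$ and $D_2$ have the same tail
$G(t)=\Prob(D_1>t)$. By (A) it is log-concave. Markov's inequality gives
$\Prob(|D|\ge10\eps)\le0.1$, whence $G(-10\eps)\ge0.9$ and $G(10\eps)\le0.55$.
Log-concavity then gives $G(90\eps)\le0.55^5/0.9^4<0.1$. So, with probability at
least $0.7$, both $D_1$ and $D_2$ lie in $[-10\eps,90\eps]$.

The two classes correspond to the two values of $\s_i\s_j$ in the antiperiodic
sample, whose couplings have the same law as the original ones. Thus $|D_1-D_2|$
is distributed as $|W_{ij}|$, and (\ref{W}) at $s=100\eps$ yields
$\rho_{ij}\ge1/(200\eps)$. A droplet of volume $v$ separates $i$ from its
translate for at most $2v$ sites $i$. Summing over $i$ gives
$\sum_v\rho_vv\ge V/(400\eps)$, and Theorem 2 completes the proof.

We finally ask which values of $\lambda$ are possible. In Ref.~\cite{PRS1}
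normalization gave $\lambda\ge0$.

\medskip\noindent{\bf Theorem 4.} {\em In every dimension $d\ge2$,
\begin{equation}
\overline{v_*^{\,1-1/d}}\le C,\qquad \overline{v_*^{\,3/2}}\ge c\sqrt L .
\label{T4}
\end{equation}
Hence, if $g_v$ is comparable to $v^{-1-\lambda}$ uniformly in $L$ and
$1\le v\le V/2$, then $1-1/d<\lambda\le3/2-1/(2d)$.}

\medskip
Through (\ref{rel}), the upper limit is the bound $\theta\le(d-1)/2$ argued by
Fisher and Huse \cite{FH}. The second estimate in (\ref{T4}) is a counterpart, for
the lowest excitation, of Chatterjee's bound on critical droplets \cite{Chat}, and
like that bound it rests on gauge symmetry.

The first estimate follows from (C), (\ref{crude}) and (\ref{T2}). For the second,
consider for $1\le k\le L/4$ the slab of sites whose first coordinate, counted
from $0$, lies in $[k,k+\lfloor L/2\rfloor)$. The cuts $\Gamma_k$ of these slabs
are disjoint. If $i$ is in the slab and $j$ is not, reversing the couplings on
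$\Gamma_k$ reverses $\s^0_i\s^0_j$. Given the other couplings, the set where
$\s^0_i\s^0_j=1$ therefore has Gaussian measure $1/2$. By the Gaussian
isoperimetric inequality \cite{Led}, a set of measure $1/2$ has Gaussian perimeter
at least $(2\pi)^{-1/2}$.

The boundary of this set is made of faces between ground state cones that differ
by a droplet $S$ separating $i$ from $j$. Each such $S$ gives $2^{V-2}$ faces.
After averaging over the other couplings, each face contributes
$2^{1-V}\rho_S|\pa S\cap\Gamma_k|^{1/2}$ to the perimeter. The last factor is the
length of the gradient of the energy of $S$ with respect to the couplings on
$\Gamma_k$. Thus
\begin{equation}
\sum_{S\ {\rm separating}\ i,j}\rho_S\,|\pa S\cap\Gamma_k|^{1/2}\ge\sqrt{2/\pi}.
\end{equation}
For each $k$ there are at least $cV^2$ such pairs $i,j$, and a droplet separates
at most $v(S)V$ of them. Moreover
$\sum_k|\pa S\cap\Gamma_k|^{1/2}\le(L|\pa S|)^{1/2}\le(2dLv(S))^{1/2}$. Summing
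over the pairs and over $k$ gives $\sum_v\rho_vv^{3/2}\ge cV\sqrt L$, and Theorem
2 gives (\ref{T4}). The limits on $\lambda$ follow by inserting the power law.

In summary, the gap of a Gaussian spin glass is of order $1/V$ for every size of
the lowest excitation, and $\theta=d(\lambda-1)$ holds in all dimensions $d\ge2$.
It does so in the form (\ref{main}), which does not presuppose power laws. The gap
has one common exponential law for all droplets of surface $o(V/\ln V)$, and for
all families of probability much larger than $\ln V/V$. The latter include the
large-scale sector whenever $\lambda<1$, the regime reported in two dimensions.
For rarer families of nearly space-filling droplets we have only the estimates up
to constants. As in Ref.~\cite{PRS1}, the limit $T\to0$ is taken at fixed $L$. We
have not shown that the exponents exist. Nor do we decide whether the inequality
$\theta\le\theta_{DW}$, which Theorem 3 gives for the exponent of $A(L)$, is strict
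in two dimensions, where the later numerical evidence favors equality \cite{HM}.

\end{document}
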